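\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\FT}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hnu}{\widehat\nu_{\sigma,n}}
\newcommand{\cnu}{\check\nu_{\sigma,n}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title{Exact minimax rates for L\'evy processes observed at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62G20; secondary 60G51, 62M05}

\begin{document}

\begin{abstract}
The canonical measure of a L\'evy process is to be estimated from $n$
increments of fixed length, in the negative smoothness norm of order $-s$ used
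by Neumann and Rei{\ss}. We determine the minimax rate, logarithms included,
under a moment condition of any order $p>2$. If the characteristic function
decays polynomially of order $\beta$, it is
$(\log n/n)^{\min\{s/(2\beta),\,1-2/p\}}$ for $p\le4$ and
$(\log n/n)^{s/(2\beta)}\vee n^{-1/2}$ for $p>4$. This closes the gap between
their upper and lower bounds. A single constrained minimum-distance estimator
attains all these rates. For exponential and Gaussian decay we also find exact
asymptotic constants.
\end{abstract}

\maketitle

\section{Introduction}

The increments of a L\'evy process over time intervals of fixed length form an
i.i.d.\ sample from an infinitely divisible law. Individual jumps cannot be seen
in such data, and recovering the jump measure is a nonlinear inverse problem.
Its difficulty is governed by two features of the unknown law: the decay of the
characteristic function $\phi$, which is due to diffusion and small jumps, and
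the weight of the tails, which is due to large jumps. Our aim is to determine
the price of both.

Neumann and Rei{\ss} (2009) combine volatility and jump measure into one finite
measure $\nu_\sigma$ and estimate it by fitting the empirical characteristic
function in a weighted $C^2$-norm. Their main result, Theorem~4.2, requires a
moment of order $p>4$. For a loss $\ell_s$ generated by test functions of
smoothness $s$, it gives in probability the rates $(\log n)^{-s/2}$ and
$(\log n)^{-s}$ under Gaussian and exponential decay of $\phi$, and
\begin{equation}\label{old}
\big[(\log n)^{1/2+2\delta}n^{-1/2}\big]^{s/\beta}\vee n^{-1/2},
\qquad\delta>0,
\end{equation}
under polynomial decay of order $\beta$. In the last case their lower bound is
$n^{-s/(2\beta)}\vee n^{-1/2}$, and they conjecture that it is mainly the lower
bound which is not sharp. Kappus and Rei{\ss} (2010) carry the method over to
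arbitrary sampling distances. Other work on low-frequency data treats L\'evy
densities (Gugushvili 2012), distribution functions and quantiles (Nickl and
Rei{\ss} 2012, Trabs 2015), the adaptive estimation of a given linear functional
(Kappus 2014), and the density of the increments (Duval, Jalal and Mariucci
2024). These results concern other losses, and their rates rest on regularity
assumptions. To our knowledge the gap in \eqref{old} has remained open, and the
minimax rates for $\ell_s$ with $p\le4$ have not been found.

Section~\ref{S2} fixes the notation. In Section~\ref{S3} we restrict the
$C^2$-fit to a confidence set built from finite differences of the empirical
characteristic function. The main result, Theorem~\ref{Tup}, bounds the expected
error of this estimator at all frequencies simultaneously, for every $p>2$. The
matching lower bounds hold already in small neighbourhoods of a given process.
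They prove the conjecture, with the power of the logarithm that corresponds to
$\delta=0$. They also show that the parametric rate is unattainable for $p=4$.
We then compute exact constants in the severely ill-posed cases and discuss the
results. The proofs of the theorems are collected in Section~\ref{S4}.

\section{Notation, parameter classes, and some elementary bounds}\label{S2}

Let $(X_t)_{t\ge0}$ be a square-integrable real L\'evy process with mean
$b=\E X_1$, volatility $\sigma$ and jump measure $\nu$. We observe
$Z_t=X_t-X_{t-1}$ for $t=1,\dots,n$, where $n\ge3$. In terms of the finite
measure $\nu_\sigma(dx)=\sigma^2\delta_0(dx)+x^2\nu(dx)$, the characteristic
function of $Z_1$ is
\[
\phi(u)=e^{\Psi(u)},\qquad
\Psi(u)=iub+\int\frac{e^{iux}-1-iux}{x^2}\,\nu_\sigma(dx).
\]
The parameter $\theta=(b,\nu_\sigma)$ ranges over $\R\times\mathcal M(\R)$, with
$\mathcal M(\R)$ the finite non-negative Borel measures. Write
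$\FT\mu(u)=\int e^{iux}\mu(dx)$ and $v=\nu_\sigma(\R)=\operatorname{Var}(Z_1)$.
Then $\Psi''=-\FT\nu_\sigma$, whence
\begin{equation}\label{elem}
|\Psi''(u)|\le v,\qquad|\Psi'(u)|\le|b|+v|u|,\qquad|\phi(u)|\ge e^{-vu^2/2}.
\end{equation}
For $s>0$ and finite signed measures $\mu,\mu'$ the loss is
\[
\ell_s(\mu,\mu')=\sup_{u\in\R}\,(1+|u|)^{-s}\,|\FT(\mu-\mu')(u)|.
\]
Up to a factor $2\pi$ this is the loss of Neumann and Rei{\ss}, namely the
supremum of $|\int f\,d(\mu-\mu')|$ over all $f$ with
$\int(1+|u|)^s|\FT f(u)|\,du\le1$.

Fix $p>2$, $M>0$ and $c\in(0,1)$, and put
\[
\kappa=\min\Big\{\frac12,\,1-\frac2p\Big\},\qquad
\rho_n=\begin{cases}(\log n/n)^{1-2/p},&2<p\le4,\\ n^{-1/2},&p>4.\end{cases}
\]
We consider three classes, each with its own rate $r_n$.
\begin{itemize}
\item[\bf(a)] {\bf Gaussian part allowed.} Let
$\mathcal A=\{\theta:\E_\theta|X_1|^p\le M\}$ and $r_n=(\log n)^{-s/2}$.
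\item[\bf(b)] {\bf Exponential decay.} For $\alpha>0$ and $0<\gamma\le2$ let
\[
\mathcal B=\{\theta\in\mathcal A:|\phi(u)|\ge ce^{-\alpha|u|^\gamma}
\text{ for all }u\},\qquad r_n=(\log n)^{-s/\gamma}.
\]
\item[\bf(c)] {\bf Polynomial decay.} For $\beta\ge0$ let
\[
\mathcal C=\{\theta\in\mathcal A:|\phi(u)|\ge c(1+|u|)^{-\beta}
\text{ for all }u\},\qquad
r_n=\Big(\frac{\log n}n\Big)^{s/(2\beta)}\vee\rho_n,
\]
which is read as $r_n=\rho_n$ if $\beta=0$.
\end{itemize}
On $\mathcal A$ we have $b^2+v\le M^{2/p}$, so by \eqref{elem} case (a) is an
instance of (b) with $\gamma=2$. For case (c) we need a uniform form of
Lemma~6.1 in Neumann and Rei{\ss} (2009), who credit the idea to P.~Tankov.

\begin{lem}\label{Lpsi}
We have $\sup_{\theta\in\mathcal C}\sup_{u\in\R}|\Psi'(u)|<\infty$.
\end{lem}

\begin{proof}
Since $-\log|\phi(u)|=\sigma^2u^2/2+\int(1-\cos ux)\,\nu(dx)$, polynomial decay
forces $\sigma=0$. By Tonelli's theorem and \eqref{elem},
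\[
\pi\int|x|\,\nu(dx)=\int\frac{-\log|\phi(u)|}{u^2}\,du
\le v+\int_{|u|>1}\frac{\log(1/c)+\beta\log(1+|u|)}{u^2}\,du .
\]
It remains to note that $|\Psi'|\le|b|+2\int|x|\,\nu(dx)$.
\end{proof}

\section{An adaptive minimax estimator}\label{S3}

\subsection{The construction}

The mean is estimated by $X_n/n$, with $\E|X_n/n-b|\le\sqrt{v/n}$, so we
concentrate on $\nu_\sigma$. Let
$\widehat\phi_n(u)=n^{-1}\sum_{t=1}^ne^{iuZ_t}$ and
\[
d(\phi_1,\phi_2)=\sum_{k=0}^2\sup_{u\in\R}w(u)\,
|\phi_1^{(k)}(u)-\phi_2^{(k)}(u)|,\qquad w(u)=(\log(e+|u|))^{-1/2}.
\]
This is the criterion of Neumann and Rei{\ss}, with their exponent $-1/2-\delta$
replaced by $-1/2$.

Under heavy tails $\widehat\phi_n''$ is much less accurate than
$\widehat\phi_n$, and a small value of $d$ guarantees only the poorer of the two
accuracies. We therefore also compare the differences
$\nabla_hf(u)=f(u+h)-f(u)$ and their iterates. The variable
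$\nabla_h^k\widehat\phi_n(u)$ is the average of the bounded variables
$e^{iuZ_t}(e^{ihZ_t}-1)^k$, whose second absolute moment is
\begin{equation}\label{V}
V_k(h;\phi)=\E|e^{ihZ_1}-1|^{2k}=(-1)^k\nabla_h^{2k}\phi(-kh).
\end{equation}
Put $\lambda_n(u)=n^{-1}\log(n+|u|)$ and $\mathcal H_n=\{1/n,2/n,\dots,1\}$. A
parameter $\widetilde\theta$ with characteristic function $\widetilde\phi$ is
called \emph{compatible} with the data if
\begin{equation}\label{comp}
|\nabla_h^k(\widetilde\phi-\widehat\phi_n)(u)|
\le4\sqrt{\lambda_n(u)V_k(h;\widetilde\phi)}+32\lambda_n(u)
\end{equation}
for all $k\in\{0,1,2\}$, $h\in\mathcal H_n$ and $u\in n^{-1}\Z$. Let
$\mathcal K_n$ be the set of compatible parameters with
$d(\widetilde\phi,\widehat\phi_n)\le1$. Choose an element of $\mathcal K_n$ which
minimises $d(\widetilde\phi,\widehat\phi_n)$ over $\mathcal K_n$ up to an error
$1/n$, and let $\hnu$ be its second component. If $\mathcal K_n$ is empty, set
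$\hnu=0$.

The parameter space is Polish in the weak topology, and the criterion and the
constraints are jointly Borel in data and parameter. Hence the choice can be made
universally measurable (Bertsekas and Shreve 1978, Proposition~7.50). The
estimator is a non-negative measure, and it depends neither on $s$ nor on any
parameter of the classes.

\subsection{Deviations of the empirical characteristic function}

Theorem~4.1 of Neumann and Rei{\ss} (2009) gives the next bound for $p>4$ and
$\delta>0$. The weight with $\delta=0$ appears in Belomestny (2011), at the cost
of a logarithmic factor in $n$. For $p>4$ no such cost arises.

\begin{thm}\label{Tecf}
There is a constant $C=C(p,M)$ such that
$\E\,d(\widehat\phi_n,\phi)\le C\rho_n$ for all $n\ge3$ and all i.i.d.\
variables $Z_t$ with characteristic function $\phi$ and $\E|Z_1|^p\le M$.
\end{thm}

\subsection{Upper risk bounds}

Let $L_n(u)=\log(e+|u|)$ if $p>4$ and $L_n(u)=\log(n+|u|)$ if $p\le4$. Define
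\[
\eps_n(u)=\frac{\sqrt{L_n(u)/n}}{|\phi(u)|},\qquad
\tau_n(u)=1\wedge\Big(\eps_n(u)^{2\kappa}+(1+|\Psi'(u)|)^2\eps_n(u)\Big).
\]
Thus $\eps_n$ is the relative noise level in $\widehat\phi_n$, and
$\tau_n(u)\ge\eps_n(0)^{2\kappa}=\rho_n$. Our main result is proved in
Section~\ref{Pup}.

\begin{thm}\label{Tup}
For every $p>2$ and $M>0$ there is a constant $C$ such that, for all $n\ge3$ and
$\theta\in\mathcal A$,
\begin{equation}\label{oracle}
\E_\theta\sup_{u\in\R}\frac{|\FT\hnu(u)-\FT\nu_\sigma(u)|}{\tau_n(u)}\le C .
\end{equation}
For every $s>0$, the risk $\E_\theta\,\ell_s(\hnu,\nu_\sigma)$ is therefore
\begin{itemize}
\item[\bf(a)] $O\big((\log n)^{-s/2}\big)$ uniformly over $\mathcal A$;
\item[\bf(b)] $O\big((\log n)^{-s/\gamma}\big)$ uniformly over $\mathcal B$;
\item[\bf(c)] $O\big((\log n/n)^{s/(2\beta)}\vee\rho_n\big)$ uniformly over
$\mathcal C$.
\end{itemize}
\end{thm}

\subsection{Lower risk bounds}

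Let $\|\mu\|_p=\int(1+|x|)^p\,|\mu|(dx)$ and
$\mathcal M_p=\{\mu\in\mathcal M(\R):\|\mu\|_p<\infty\}$. For
$\mu\in\mathcal M_p$ we denote by $\theta_0\oplus\mu$ the parameter obtained from
$\theta_0$ by adding an independent compound Poisson process with jump measure
$\mu$. This adds $x^2\mu(dx)$ to $\nu_\sigma$. From now on $\cnu$ stands for an
arbitrary estimator with values in the finite signed measures. Inside a
probability or an expectation, $\nu_\sigma$ always belongs to the parameter in
the subscript.

\begin{thm}\label{Tlow}
Let $p>2$, $s>0$ and $\E_{\theta_0}|X_1|^p<\infty$. Suppose that the
characteristic function $\phi_0$ of $\theta_0$ satisfies either
$|\phi_0(u)|=O(e^{-\alpha_0|u|^\gamma})$ for some $\alpha_0>0$, or
$|\phi_0(u)|\asymp(1+|u|)^{-\beta}$. Let $r_n$ be the rate of case {\rm(b)} or
{\rm(c)}, respectively. Then, for every $\eta>0$,
\begin{equation}\label{local}
\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\cnu}\
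\sup_{\mu\in\mathcal M_p,\ \|\mu\|_p\le\eta}
P_{\theta_0\oplus\mu}\big(\ell_s(\cnu,\nu_\sigma)\ge\eps r_n\big)=1 .
\end{equation}
Moreover, for each of the classes $\Theta=\mathcal A,\mathcal B,\mathcal C$ and
its rate $r_n$,
\[
\inf_{\cnu}\ \sup_{\theta\in\Theta}\ \E_\theta\,\ell_s(\cnu,\nu_\sigma)
\asymp r_n .
\]
\end{thm}

The bound \eqref{old} is a statement about a fixed process, whereas least
favourable parameters may change with $n$. The rates cannot be improved in the
former sense either.

\begin{cor}\label{Cfix}
In the setting of Theorem~\ref{Tlow}, let $(\cnu)$ be any sequence of estimators
and let $a_n\to0$. For all $\mu$ in a dense $G_\delta$-subset of
$(\mathcal M_p,\|\cdot\|_p)$,
\[
\limsup_{n\to\infty}
P_{\theta_0\oplus\mu}\big(\ell_s(\cnu,\nu_\sigma)>a_nr_n\big)=1 .
\]
\end{cor}

\subsection{Exact constants}

When the rate is logarithmic, the frequency-wise bound \eqref{oracle} is precise
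enough to give the minimax risk to first order. The constant is determined by
the variance of the jump part.

\begin{thm}\label{Tconst}
Let $p>2$, $\alpha,J>0$ and $0<\gamma\le2$. Put $\sigma_0^2=2\alpha$ if
$\gamma=2$ and $\sigma_0=0$ otherwise, and let
$\mathcal B_J=\{\theta\in\mathcal B:\sigma=\sigma_0,\ \int x^2\nu(dx)\le J\}$.
If $M$ and $1/c$ are large enough in terms of $p,\alpha,\gamma,J$, then for every
$s>0$
\[
\lim_{n\to\infty}\Big(\frac{\log n}{2\alpha}\Big)^{s/\gamma}
\inf_{\cnu}\ \sup_{\theta\in\mathcal B_J}\E_\theta\,\ell_s(\cnu,\nu_\sigma)=J .
\]
\end{thm}

The upper bound uses a smoothed version of $\hnu$, which depends on $\alpha$ and
$\gamma$ and need not be non-negative.

\subsection{Discussion}

For $p>4$, Theorem~\ref{Tup} removes $\delta$ from \eqref{old} and replaces
convergence in probability by a uniform bound on the risk. The remaining
logarithm is the cost of searching for an oscillation of the jump density among
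polynomially many frequencies, which a comparison of two alternatives does not
capture. The constraints \eqref{comp} play no role in this range of $p$.

For $p<4$ it is useful to regard $n|\phi(u)|^2$ as the effective sample size at
frequency $u$. The exponent $1-2/p$ is the familiar one for estimating the mean
of a variable, here $Z_1^2$, with $p/2$ moments; see Devroye, Lerasle, Lugosi and
Oliveira (2016). Up to logarithms, the $C^2$-argument alone bounds the error in
case (c) by $n^{-\kappa}/|\phi(u)|$, while \eqref{oracle} gives
$(n|\phi(u)|^2)^{-\kappa}$. As a result heavy tails are often free of charge: for
$s\le\beta$ the rate $(\log n/n)^{s/(2\beta)}$ is attainable over $\mathcal C$ if
and only if
\[
p\ge\frac{4\beta}{2\beta-s}.
\]
The use of the empirical characteristic function at a small argument as a robust
substitute for an empirical moment is known from mean estimation (Bahmani 2021).
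Here the step size has to depend on the frequency and on the unknown law. Since
\eqref{comp} covers all step sizes, the choice is made only in the proof.

The logarithm in $\rho_n$ has a different origin. Rare jumps of size $T$ can
hide an oscillation at any of about $T$ frequencies in $[0,1]$. By
Corollary~\ref{Cfix} with $p=4$ and $\phi_0=1$, for every sequence of estimators
and every $s$ there is a compound Poisson process with finite fourth moment under
which $\sqrt n\,\ell_s(\cnu,\nu_\sigma)$ is not tight. So the moment assumption
of Neumann and Rei{\ss} is exactly what the parametric rate requires.

We do not treat the numerical computation of $\hnu$, and we do not know the exact
constant in case (c).

\section{Proofs}\label{S4}

We write $\lesssim$ for an inequality up to a constant factor. In the proofs of
Theorem~\ref{Tecf} and of \eqref{oracle} this factor depends only on $p$ and $M$.

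\subsection{Proof of Theorem~\ref{Tecf}}

The following lemma is a weighted variant of the bound of Salem and Zygmund
(1954) for random trigonometric sums.

\begin{lem}\label{LSZ}
Let $R\ge1$, and let $a$ be a bounded measurable complex function vanishing
outside $[-R,R]$. With an absolute constant $C$,
\[
\E\sup_{u\in\R}w(u)\Big|\frac1n\sum_{t=1}^n
\big(a(Z_t)e^{iuZ_t}-\E[a(Z_1)e^{iuZ_1}]\big)\Big|
\le C\sqrt{\frac{\log(e+R)\,\E|a(Z_1)|^2}n}.
\]
\end{lem}

\begin{proof}
By symmetrisation the left side is at most $2n^{-1}\E\sup_uw(u)|F(u)|$, where
$F(u)=\sum_t\xi_ta(Z_t)e^{iuZ_t}$ with independent random signs $\xi_t$.
Condition on the sample and put $S^2=\sum_t|a(Z_t)|^2$. Khintchine's inequality
gives $\|F(u)\|_{L^l}\le C\sqrt l\,S$ and $\|F'(u)\|_{L^l}\le C\sqrt l\,RS$ for
$l\ge2$. For $I_j=[j/R,(j+1)/R]$, $j\in\Z$, we have
\[
Y_j:=\sup_{u\in I_j}|F(u)|\le|F(j/R)|+\int_{I_j}|F'(u)|\,du ,
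\]
so $\|Y_j\|_{L^l}\le2C\sqrt l\,S$ by Minkowski's inequality. Hence
$P(Y_j>xS)\le2e^{-c_0x^2}$ with an absolute $c_0>0$, and
\[
P\Big(\sup_j\frac{Y_j}{\sqrt{\log(e+|j|)}}>xS\Big)
\le2\sum_{j\in\Z}(e+|j|)^{-c_0x^2}.
\]
Integrating over large $x$ shows that this supremum has conditional mean at most
$C'S$. If $u\in I_j$, then $e+|j|\le(e+R)(e+|u|)$, and so
$\log(e+|j|)\le2\log(e+R)\,w(u)^{-2}$. Finally,
$\E S\le(n\E|a(Z_1)|^2)^{1/2}$.
\end{proof}

Fix $k\in\{0,1,2\}$. If $p>4$, split $(iz)^k$ into its restrictions $a_0$ to
$\{|z|\le1\}$ and $a_j$ to $\{2^{j-1}<|z|\le2^j\}$, $j\ge1$. As
$\E|a_j(Z_1)|^2\lesssim2^{-j(p-4)}$, the lemma yields
\[
\E\sup_uw(u)|\widehat\phi_n^{(k)}(u)-\phi^{(k)}(u)|
\lesssim n^{-1/2}\sum_{j\ge0}\sqrt{j+1}\;2^{-j(p-4)/2}\lesssim n^{-1/2}.
\]
If $p\le4$, take $R=(n/\log n)^{1/p}$ and $a(z)=(iz)^k\ind_{\{|z|\le R\}}$. Then
$\E|a(Z_1)|^2\lesssim R^{4-p}$, and the lemma gives a bound of order
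$(R^{4-p}\log n/n)^{1/2}=R^{2-p}$. The remaining part contributes at most
$2\E[Z_1^2\ind_{\{|Z_1|>R\}}]\le2MR^{2-p}$. Since $R^{2-p}=\rho_n$, the proof is
complete.\qed

\subsection{Proof of Theorem~\ref{Tup}}\label{Pup}

We first show that the true parameter is compatible with high probability. The
real and imaginary parts of $e^{iuZ_t}(e^{ihZ_t}-1)^k$ have variance at most
$V_k(h;\phi)$ and differ from their means by at most $8$. By Bernstein's
inequality, applied to both parts,
\[
|\nabla_h^k(\widehat\phi_n-\phi)(u)|
\le\sqrt2\Big(\sqrt{2V_k(h;\phi)x/n}+\frac{16x}{3n}\Big)
\]
with probability at least $1-4e^{-x}$. For $x=4\log(n+|u|)$ this implies
\eqref{comp}. Thus $\theta$ fails to be compatible with probability at most
\[
12n\sum_{j\in\Z}(n+|j|/n)^{-4}\le12n\big(n^{-4}+\tfrac23n^{-2}\big)\le10/n .
\]
Let $D_n=d(\widehat\phi_n,\phi)$ and $\Omega_n=\{\theta\in\mathcal K_n\}$. By
Markov's inequality and Theorem~\ref{Tecf},
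$P(\Omega_n^c)\le10/n+\E D_n\lesssim\rho_n$. By construction we always have
$\hnu(\R)\le|\widehat\phi_n''(0)|+1\le\E Z_1^2+D_n+1$. Since $\tau_n\ge\rho_n$,
the contribution of $\Omega_n^c$ to \eqref{oracle} is
$\lesssim\rho_n^{-1}(P(\Omega_n^c)+\E D_n)\lesssim1$.

From now on we work on $\Omega_n$. A tilde marks quantities belonging to the
chosen element of $\mathcal K_n$. Put $f=\widetilde\phi-\phi$, $D=2D_n+1/n$ and
$A(u)=1+|\Psi'(u)|$. The triangle inequality gives $d(\widetilde\phi,\phi)\le D$.
Moreover $D_n\le1$, and
$\widetilde v-v=-f''(0)+b^2-\widetilde b^2\le|f''(0)|+2|b|\,|f'(0)|$. Therefore
\begin{equation}\label{mass}
|\widetilde\Psi''-\Psi''|\le\widetilde v+v\lesssim1,\qquad
\widetilde v-v\lesssim D .
\end{equation}
As $\E D\lesssim\rho_n$, inequality \eqref{oracle} will follow from the pathwise
bound
\begin{equation}\label{path}
|\widetilde\Psi''(u)-\Psi''(u)|\lesssim(1+D/\rho_n)\,\tau_n(u),\qquad u\in\R .
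\end{equation}
We shall use the relative error $q=f/\phi$, for which
$e^{\widetilde\Psi-\Psi}=1+q$.

\medskip\noindent{\em Proof of \eqref{path} for $p>4$}

\noindent Fix $u$, and let $y=D/(w(u)|\phi(u)|)=(D/\rho_n)\eps_n(u)$ and
$A=A(u)$. From
\[
q'=\frac{f'-\Psi'f}\phi,\qquad
q''=\frac{f''-2\Psi'f'+((\Psi')^2-\Psi'')f}\phi
\]
we obtain $|q|\le y$, $|q'|\le Ay$ and $|q''|\le(A^2+v)y$ at $u$. If $y\le1/2$,
then
\[
|\widetilde\Psi''(u)-\Psi''(u)|
=\Big|\frac{q''(u)}{1+q(u)}-\frac{q'(u)^2}{(1+q(u))^2}\Big|\lesssim A^2y .
\]
Together with \eqref{mass} this gives the bound $\lesssim1\wedge A^2y$ for every
value of $y$, and \eqref{path} follows.

\medskip\noindent{\em Proof of \eqref{path} for $2<p\le4$}

\noindent Here $\eps_n(u)=\sqrt{\lambda_n(u)}/|\phi(u)|$. No bound on the $p$th
moment of the fitted law is available. Steps~1 and~3 transfer what is needed from
the true law.

\smallskip\noindent{\em Step 1: the fitted variances.} Let $h\in\mathcal H_n$,
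$V_k=V_k(h;\phi)$ and $\widetilde V_k=V_k(h;\widetilde\phi)$. Both parameters are
compatible, so for $u\in n^{-1}\Z$
\[
|\nabla_h^kf(u)|\le4\sqrt{\lambda_n(u)}\,\big(V_k^{1/2}+\widetilde V_k^{1/2}\big)
+64\lambda_n(u).
\]
By \eqref{V}, $|\widetilde V_k-V_k|\le2^k\max_{0\le j\le k}|\nabla_h^kf(-jh)|$.
Note that $\lambda_n(u')\le2\lambda_n(u)$ whenever $|u'-u|\le2$. Hence
\[
|\widetilde V_k-V_k|\lesssim
\sqrt{\lambda_n(0)}\,\big(V_k^{1/2}+\widetilde V_k^{1/2}\big)+\lambda_n(0),
\]
and solving this quadratic inequality gives
$\widetilde V_k\lesssim V_k+\lambda_n(0)$. We conclude that
\begin{equation}\label{diff}
|\nabla_h^kf(u)|\lesssim\sqrt{\lambda_n(u)V_k}+\lambda_n(u),\qquad
u\in n^{-1}\Z,
\end{equation}
where $V_0=1$, $V_1\le h^2\E Z_1^2$ and
$V_2\le16\,\E(1\wedge|hZ_1|)^4\le16Mh^p$.

\smallskip\noindent{\em Step 2: the error after damping large jumps.} Put
\[
W_h(x)=\Big(\frac{\sin(hx/2)}{hx/2}\Big)^2\in[0,1],\qquad
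S_h(t)=\int e^{itx}W_h(x)\,(\widetilde\nu_\sigma-\nu_\sigma)(dx).
\]
The representation of $\Psi$ shows that
\begin{equation}\label{second}
\nabla_h^2\Psi(t-h)=-h^2\int e^{itx}W_h(x)\,\nu_\sigma(dx),
\end{equation}
and likewise for $\widetilde\Psi$. We claim that there is
$c_1=c_1(p,M)\in(0,1]$ such that, for $t\in\R$ and $h\in\mathcal H_n$,
\begin{equation}\label{claim}
hA(t)\le c_1\ \text{ and }\ \eps_n(t)\le h^{p/2}
\quad\Longrightarrow\quad|S_h(t)|\lesssim h^{p-2}+A(t)^2\eps_n(t).
\end{equation}
Write $A,\eps,\lambda$ for $A(t),\eps_n(t),\lambda_n(t)$, and observe that
$1/n\le\lambda\le\eps^2\le h^p$. Choose $t_1\in n^{-1}\Z$ with $|t_1-t|\le1/n$,
and set $t_0=t_1-h$, $t_2=t_1+h$. By \eqref{diff},
\[
|f(t_j)|\lesssim\sqrt\lambda,\qquad
|\nabla_hf(t_0)|\lesssim\sqrt\lambda\,h,\qquad
|\nabla_h^2f(t_0)|\lesssim\sqrt\lambda\,h^{p/2}.
\]
The three points lie in $[t-2h,t+2h]$. On this interval $|\Psi'|\lesssim A$ by
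\eqref{elem}, so $|\Psi-\Psi(t)|\lesssim hA\le1$ and
$|(1/\phi)^{(k)}|\lesssim A^k/|\phi(t)|$ for $k=0,1,2$. The discrete product rule
\[
\nabla_h^2q(t_0)=\nabla_h^2f(t_0)\,\frac1{\phi(t_2)}
+2\nabla_hf(t_0)\,\nabla_h\frac1\phi(t_1)+f(t_0)\,\nabla_h^2\frac1\phi(t_0)
\]
therefore gives $|\nabla_h^2q(t_0)|\lesssim\eps(h^{p/2}+h^2A^2)$. Also,
$q_j=q(t_j)$ satisfies $|q_j|\lesssim\eps\le h\le c_1$.

Let $\zeta=\nabla_h^2(\widetilde\Psi-\Psi)(t_0)=-h^2S_h(t_1)$. Then
$|\zeta|\le h^2(v+\widetilde v)\lesssim c_1^2$. None of the implied constants
depends on $c_1$, which we now fix so small that $|q_1|\le1/2$ and $|\zeta|\le1$.
On the unit disc $|e^\zeta-1|\ge(3-e)|\zeta|$, and
\[
e^\zeta-1=\frac{(1+q_0)(1+q_2)}{(1+q_1)^2}-1
=\frac{\nabla_h^2q(t_0)+q_0q_2-q_1^2}{(1+q_1)^2}.
\]
It follows that
\[
|S_h(t_1)|\lesssim h^{-2}\big(\eps h^{p/2}+\eps h^2A^2+\eps^2\big)
\lesssim h^{p-2}+A^2\eps .
\]
Finally, $|x|W_h(x)\le2/h$ implies
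$|S_h(t)-S_h(t_1)|\lesssim1/(nh)\le h^{p-1}$. This proves \eqref{claim}.

\smallskip\noindent{\em Step 3: the bias.} Let $B_h=\int(1-W_h)\,d\nu_\sigma$ and
$Y=Z_1-Z_2$. We use \eqref{second} at $t=0$ and the inequality
$1-\cos y\ge y^2/2-|y|^p$, valid for $2\le p\le4$:
\[
h^2\int W_h\,d\nu_\sigma=-\log|\phi(h)|^2\ge1-|\phi(h)|^2
=\E(1-\cos hY)\ge h^2v-2^pMh^p .
\]
Thus $B_h\lesssim h^{p-2}$. The corresponding quantity for the fitted measure is
$\widetilde B_h=B_h+(\widetilde v-v)-S_h(0)$. Both measures are non-negative, so
$B_h$ and $\widetilde B_h$ bound the effect of damping at every frequency. With
\eqref{mass} we get
\begin{equation}\label{decomp}
|\widetilde\Psi''(u)-\Psi''(u)|\le|S_h(u)|+B_h+\widetilde B_h
\lesssim|S_h(u)|+|S_h(0)|+h^{p-2}+D .
\end{equation}

\smallskip\noindent{\em Step 4: choice of $h$.} Fix $u$, write $\eps=\eps_n(u)$,
and put $c_2=c_1^2/(2+2M^{1/p})^2$. If $A(u)^2\eps>c_2$, then $\tau_n(u)\ge c_2$
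and \eqref{path} follows from \eqref{mass}. Otherwise $n^{-1/2}\le\eps\le1$. Let
$h$ be the smallest element of $\mathcal H_n$ with $h\ge\eps^{2/p}$. Then
$h\le2\eps^{2/p}\le2\sqrt\eps$. Since $A(0)\le1+M^{1/p}$, both $hA(u)$ and
$hA(0)$ are at most $c_1$. Also $\eps_n(0)\le\eps\le h^{p/2}$. So \eqref{claim}
applies at $t=u$ and at $t=0$, and \eqref{decomp} becomes
\[
|\widetilde\Psi''(u)-\Psi''(u)|\lesssim\eps^{2-4/p}+A(u)^2\eps+D
\lesssim\tau_n(u)+D .
\]
Because $\tau_n(u)\ge\rho_n$, this proves \eqref{path}, and hence \eqref{oracle}.

\medskip\noindent{\em Proof of the rates}

\noindent By \eqref{oracle} it suffices to bound $\sup_u(1+|u|)^{-s}\tau_n(u)$.
Constants may now depend on $s$ and on the class. In case (b), which includes
(a), let $U_n=(\log n/(2\alpha))^{1/\gamma}$ and $\xi\in(0,1)$. For
$|u|\le\xi U_n$ we have $|\phi(u)|\ge cn^{-\xi^\gamma/2}$, while $A(u)$ and
$L_n(u)$ are bounded by powers of $\log n$. Hence, for some $\eta>0$,
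\begin{equation}\label{inner}
\sup_{\theta\in\mathcal B}\ \sup_{|u|\le\xi U_n}\tau_n(u)=O(n^{-\eta}).
\end{equation}
The other frequencies contribute at most $(\xi U_n)^{-s}$.

In case (c), Lemma~\ref{Lpsi} and $2\kappa\le1$ give
$\tau_n(u)\lesssim1\wedge\big(L_n(u)(1+|u|)^{2\beta}/n\big)^\kappa$. If
$s>2\beta\kappa$, the inequality $L_n(u)\le2L_n(0)\log(e+|u|)$ shows that the
supremum is $O(\rho_n)$. If $s\le2\beta\kappa$, put $U=(n/\log n)^{1/(2\beta)}$.
Frequencies with $1+|u|>U$ contribute at most $U^{-s}$. For the others
$L_n(u)\lesssim\log n$, so that
\[
(1+|u|)^{-s}\tau_n(u)\lesssim(1+|u|)^{2\beta\kappa-s}\,U^{-2\beta\kappa}
\le U^{-s}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{Tlow} and Corollary~\ref{Cfix}}\label{Plow}

Write $P_\mu$ for the law of one increment under $\theta_0\oplus\mu$. We use a
standard reduction to testing; compare Tsybakov (2009, Chapter~2). Suppose that
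$\ell_s(x^2\mu_i,x^2\mu_j)\ge2r$ for $1\le i<j\le N$, and that
$\chi^2(P_{\mu_j},P_*)\le\chi$ for all $j$ and some law $P_*$. Let $E_j$ be the
event that $\cnu$ is at distance less than $r$ from the $j$th target. These
events are disjoint, and two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{test}
\min_jP_{\mu_j}^{\otimes n}(E_j)
\le\frac1N\sum_{j=1}^N\sqrt{(1+\chi)^nP_*^{\otimes n}(E_j)}
\le\sqrt{\frac{(1+\chi)^n}N}.
\end{equation}

Like Neumann and Rei{\ss}, we add an oscillating term to the jump measure and
bound the $\chi^2$-distance by Plancherel's formula. Our envelope is band-limited
and has polynomial tails, which makes the argument work around an arbitrary
$\theta_0$. Let $m=\lfloor p\rfloor\ge2$, and let $g$ be the probability density
proportional to
\[
x\mapsto\int_{x-1}^{x+1}\Big(\frac{\sin(y/(2m))}y\Big)^{2m}dy .
\]
Then $g(x)\asymp(1+x^{2m})^{-1}$, so $g$ has a finite moment of order $p<2m-1$.
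Both $\FT g$ and $G=\FT(x^2g)$ vanish outside $[-1,1]$, and $G(0)>0$. For $a>0$,
$K\ge4$ and a trigonometric polynomial $Q(y)=\sum_jQ_je^{ijy}\ge0$ with $Q_0=1$,
define
\[
\mu_*(dx)=a\,g(x)\,dx,\qquad\mu_K(dx)=a\,g(x)\,Q(Kx)\,dx .
\]
Then
\begin{equation}\label{muK}
\mu_K(\R)=a,\qquad\FT(x^2\mu_K)(u)=a\sum_jQ_jG(u+jK),\qquad
\|\mu_K\|_p\le C_p\,a .
\end{equation}
The constant $C_p$ depends on $p$ only, because the integral of $Q(Kx)$ over any
unit interval is at most $1+2\pi/K\le3$.

\begin{lem}\label{Lchi}
Suppose that $\E_{\theta_0}|X_1|^p<\infty$. With a constant $C$ independent of
$K$,
\[
\chi^2(P_{\mu_K},P_{\mu_*})\le C\omega(K)^2,\qquad
\omega(K)=\sup_{|u|\ge K-1}(1+|\Psi_0'(u)|)^m|\phi_0(u)| .
\]
\end{lem}

\begin{proof}
The moment assumption is equivalent to $\int_{|x|>1}|x|^p\nu_0(dx)<\infty$
(Sato 1999, Theorem~25.3). Hence $\Psi_0'',\dots,\Psi_0^{(m)}$ are bounded and
continuous, and $|\phi_0^{(k)}|\le C(1+|\Psi_0'|)^m|\phi_0|$ for $k\le m$. The
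Fourier transform of $P_{\mu_K}-P_{\mu_*}$ is $\phi_0H_K$, where
$H_K=e^{-a}(e^{\FT\mu_K}-e^{\FT\mu_*})$. This function vanishes outside the
intervals $[jK-1,jK+1]$, $1\le|j|\le\deg Q$. By \eqref{muK}, the derivatives of
$H_K$ up to order $m$ are bounded uniformly in $K$. Thus $P_{\mu_K}-P_{\mu_*}$
has a Lebesgue density $f_K$, and
\[
2\pi\int(1+x^{2m})f_K(x)^2dx
=\int\big(|\phi_0H_K|^2+|(\phi_0H_K)^{(m)}|^2\big)\,du\le C\omega(K)^2 .
\]
Consider the event that the added process jumps exactly once in $[0,1]$. It shows
that the density $f_*$ of the absolutely continuous part of $P_{\mu_*}$ satisfies
\[
f_*(x)\ge ae^{-a}\,\E_{\theta_0}g(x-X_1)\ge c'(1+x^{2m})^{-1}
\]
for some $c'>0$. The singular parts of the two laws agree, so their
$\chi^2$-distance equals $\int f_K^2/f_*$, and the lemma follows.
\end{proof}

We need one more bound. For $\mu\ll\mu'$, the likelihood ratio of the Poisson
random measures with finite intensities $\mu$ and $\mu'$ has second moment
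$\exp\int(d\mu/d\mu'-1)^2d\mu'$. An increment arises from the random measure by
summing its points and adding an independent variable. Therefore
\begin{equation}\label{poisson}
1+\chi^2(P_\mu,P_{\mu'})\le\exp\int\Big(\frac{d\mu}{d\mu'}-1\Big)^2d\mu' .
\end{equation}

Now take $Q(y)=1+\cos y$, and fix $a$ with $2C_pa\le\eta$. For distinct
$K,K'\in4\N=\{4,8,\dots\}$, formula \eqref{muK} gives
\begin{equation}\label{sep}
\FT(x^2\mu_K-x^2\mu_{K'})(K)=aG(0)/2 .
\end{equation}
Below, $C_1$ is a sufficiently large constant.

\medskip\noindent{\em High frequencies}

\noindent Use the $N\asymp U$ measures $\mu_K$ with $K\in4\N\cap[U,2U]$. By
\eqref{sep} we may take $r\asymp U^{-s}$ in \eqref{test}, and by
Lemma~\ref{Lchi} we may take $\chi=C\omega(U)^2$. Under polynomial decay with
$\beta>0$, Lemma~\ref{Lpsi} gives $\omega(U)=O(U^{-\beta})$. For
$U=C_1(n/\log n)^{1/(2\beta)}$ we obtain
\[
(1+\chi)^n\le n^{C'C_1^{-2\beta}}=o(N),
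\]
where $C'$ does not depend on $C_1$. Under exponential decay take
$U=C_1(\log n)^{1/\gamma}$. Then $n\chi\to0$ by \eqref{elem}, and $N\to\infty$.
In both cases the right side of \eqref{test} tends to zero. This proves
\eqref{local} with the rates $(\log n/n)^{s/(2\beta)}$ and $(\log n)^{-s/\gamma}$,
respectively.

\medskip\noindent{\em Large jumps}

\noindent Let $T=C_1(n/\log n)^{1/p}$. Denote by $\mu_K^T$ and $\mu_*^T$ the
images of $T^{-p}\mu_K$ and $T^{-p}\mu_*$ under $x\mapsto Tx$, and use the
$N\asymp T$ indices $K\in4\N\cap[4,T]$. We have
$\|\mu_K^T\|_p\le\|\mu_K\|_p\le\eta$ and
\[
\FT(x^2\mu_K^T)(u)=T^{2-p}\FT(x^2\mu_K)(Tu).
\]
Evaluating at $u=K/T\le1$ and using \eqref{sep}, we may take $r\asymp T^{2-p}$.
By \eqref{poisson} with $\mu'=\mu_*^T$,
\[
(1+\chi)^n\le\exp(anT^{-p})=n^{aC_1^{-p}}=o(N).
\]
This proves \eqref{local} with the rate $(\log n/n)^{1-2/p}$.

\medskip\noindent{\em The parametric bound}

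\noindent For fixed $N$ use the measures $(1+j/(N\sqrt n))\mu_*$, $1\le j\le N$.
Evaluation at $u=0$ gives $2r=aG(0)/(N\sqrt n)$, and \eqref{poisson} gives
$(1+\chi)^n\le e^a$. As $N$ is arbitrary, \eqref{local} holds with the rate
$n^{-1/2}$. In case (c) we choose, for each $n$, the family with the largest of
the three rates. This completes the proof of \eqref{local}.

\medskip\noindent{\em The classes $\mathcal A$, $\mathcal B$ and $\mathcal C$}

\noindent For $\gamma<2$ and $0<t\le1$, let $Y^{(t)}$ be obtained from the
symmetric stable law with characteristic function $e^{-\alpha|u|^\gamma}$ by
restricting its jump measure to $[-t,t]$. For $\gamma=2$ let
$Y^{(t)}\sim N(0,2\alpha)$. All moments of $Y^{(t)}$ are finite. The removed jump
measure is finite, so
\begin{equation}\label{stable}
e^{-\alpha|u|^\gamma}\le\E e^{iuY^{(t)}}\le C(t)\,e^{-\alpha|u|^\gamma}.
\end{equation}
Let $\theta_0$ correspond to a small positive multiple of a standard normal
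variable in case (a), of $Y^{(1)}$ in case (b), and of a bilateral Gamma variable
with characteristic function $(1+u^2)^{-\beta/2}$ in case (c). Then
\eqref{local} applies, $\E_{\theta_0}|X_1|^p<M$, and in cases (b) and (c)
$\phi_0$ obeys the required lower bound even with $c=1$.

Passing to $\theta_0\oplus\mu$ multiplies $|\phi_0|$ by a factor between
$e^{-2\mu(\R)}$ and $1$. Conditioning on the Poisson number $\Pi$ of its jumps,
we see that the added variable $S$ satisfies
\begin{equation}\label{cp}
\E|S|^p\le\frac{\E\,\Pi^p}{\mu(\R)}\int|x|^p\mu(dx)
\le\E(1+\Pi)^{p-1}\,\|\mu\|_p .
\end{equation}
For small $\eta$ the whole neighbourhood in \eqref{local} thus lies in the class.
Markov's inequality and Theorem~\ref{Tup} give the last assertion of
Theorem~\ref{Tlow}.

\medskip\noindent{\em Proof of Corollary~\ref{Cfix}}

\noindent The metric space $\mathcal M_p$ is complete. The map
$\mu\mapsto P_\mu^{\otimes n}$ is continuous in total variation, and
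$\ell_s(x^2\mu,x^2\mu')\le\|\mu-\mu'\|_p$. Hence
$\pi_n(\mu)=P_{\theta_0\oplus\mu}(\ell_s(\cnu,\nu_\sigma)>a_nr_n)$ is lower
semicontinuous in $\mu$, and the sets
$O_j=\bigcup_{n\ge j}\{\mu:\pi_n(\mu)>1-1/j\}$ are open. Every
$\theta_0\oplus\mu$ satisfies the same hypotheses as $\theta_0$. Applying
\eqref{local} at this point shows that $O_j$ meets every ball around $\mu$. By
Baire's theorem $\bigcap_jO_j$ is a dense $G_\delta$-set.\qed

\subsection{Proof of Theorem~\ref{Tconst}}

Let $U_n=(\log n/(2\alpha))^{1/\gamma}$ and $\xi\in(0,1)$.

\medskip\noindent{\em Upper bound}

\noindent Choose a smooth even function $\psi$ with
$\ind_{[-\xi^2,\xi^2]}\le\psi\le\ind_{[-\xi,\xi]}$, and define a finite signed
measure by $\FT\cnu(u)=\sigma_0^2+\psi(u/U_n)(\FT\hnu(u)-\sigma_0^2)$. For
$\theta\in\mathcal B_J$,
\[
\FT(\cnu-\nu_\sigma)(u)=\psi(u/U_n)\,\FT(\hnu-\nu_\sigma)(u)
-(1-\psi(u/U_n))\,\FT(x^2\nu)(u).
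\]
By \eqref{oracle} and \eqref{inner} the risk is at most
$O(n^{-\eta})+J(\xi^2U_n)^{-s}$, uniformly over $\mathcal B_J$. Multiply by
$U_n^s$, let $n\to\infty$ and then $\xi\uparrow1$.

\medskip\noindent{\em Lower bound}

\noindent Let $\theta_0$ correspond to the variable $Y^{(t)}$ of
Section~\ref{Plow}, and let $J_t$ be the variance of its jump part. Then
$J_t\to0$ as $t\downarrow0$, and we take $t$ so small that $J_t<J$. In law,
$Y^{(1)}$ is the sum of $Y^{(t)}$ and an independent centred variable. So
$\E|Y^{(t)}|^p\le\E|Y^{(1)}|^p$ by Jensen's inequality.

Define $\mu_K^\pm$ as in Section~\ref{Plow}, with $a=(J-J_t)/G(0)$, $K=U_n/\xi$
and the Fej\'er kernels
\[
Q^\pm(y)=\sum_{|j|\le N}(\pm1)^j\Big(1-\frac{|j|}N\Big)e^{ijy}\ge0 .
\]
By \eqref{muK} the jump part of $\theta_0\oplus\mu_K^\pm$ has variance exactly
$J$. By \eqref{muK}, \eqref{stable} and \eqref{cp}, both parameters lie in
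$\mathcal B_J$ provided that $c\le e^{-2J/G(0)}$ and $M$ exceeds a constant
depending only on $p,\alpha,\gamma,J$.

From \eqref{elem} and \eqref{stable} we get
$\omega(K)^2\le n^{-\xi^{-\gamma}+o(1)}=o(1/n)$. By Lemma~\ref{Lchi}, the total
variation distance of either law of the sample from $P_{\mu_*}^{\otimes n}$ tends
to zero, and hence so does their distance from each other. On the other hand,
\eqref{muK} at $u=K$ gives
\[
\ell_s(x^2\mu_K^+,x^2\mu_K^-)\ge2(1-1/N)(J-J_t)(1+K)^{-s}.
\]
The two losses of any estimator add up to at least this amount. Integrating
against the minimum of the two laws, we find that the larger of the two risks is
at least
\[
(1-o(1))(1-1/N)(J-J_t)\,\xi^sU_n^{-s}.
\]
Let first $n\to\infty$, and then $N\to\infty$, $t\downarrow0$ and
$\xi\uparrow1$.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\sc Bahmani, S.} (2021). Nearly optimal robust mean estimation via empirical
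characteristic function. {\sl Bernoulli} {\bf27}. arXiv:2004.02287.

{\sc Belomestny, D.} (2011). Statistical inference for time-changed L\'evy
processes via composite characteristic function estimation. {\sl Ann. Statist.}
{\bf39}, 2205--2242.

{\sc Bertsekas, D.~P.} and {\sc Shreve, S.~E.} (1978). {\sl Stochastic Optimal
Control: The Discrete Time Case}. Academic Press, New York.

{\sc Devroye, L., Lerasle, M., Lugosi, G.} and {\sc Oliveira, R.~I.} (2016).
Sub-Gaussian mean estimators. {\sl Ann. Statist.} {\bf44}, 2695--2725.

{\sc Duval, C., Jalal, T.} and {\sc Mariucci, E.} (2024). Adaptive minimax
estimation for discretely observed L\'evy processes. arXiv:2411.00253.

{\sc Gugushvili, S.} (2012). Nonparametric inference for discretely sampled
L\'evy processes. {\sl Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf48},
282--307.

{\sc Kappus, J.} (2014). Adaptive nonparametric estimation for L\'evy processes
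observed at low frequency. {\sl Stoch. Proc. Appl.} {\bf124}, 730--758.

{\sc Kappus, J.} and {\sc Rei{\ss}, M.} (2010). Estimation of the characteristics
of a L\'evy process observed at arbitrary frequency. {\sl Statist. Neerlandica}
{\bf64}, 314--328.

{\sc Neumann, M.~H.} and {\sc Rei{\ss}, M.} (2009). Nonparametric estimation for
L\'evy processes from low-frequency observations. {\sl Bernoulli} {\bf15},
223--248. Results are numbered as in arXiv:0709.2007.

{\sc Nickl, R.} and {\sc Rei{\ss}, M.} (2012). A Donsker theorem for L\'evy
measures. {\sl J. Funct. Anal.} {\bf263}, 3306--3332.

{\sc Salem, R.} and {\sc Zygmund, A.} (1954). Some properties of trigonometric
series whose terms have random signs. {\sl Acta Math.} {\bf91}, 245--301.

{\sc Sato, K.} (1999). {\sl L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, Cambridge.

{\sc Trabs, M.} (2015). Quantile estimation for L\'evy measures. {\sl Stoch.
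Proc. Appl.} {\bf125}, 3484--3521.

{\sc Tsybakov, A.~B.} (2009). {\sl Introduction to Nonparametric Estimation}.
Springer, New York.

\endgroup
\end{document}
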